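\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calM}{\mathcal{M}}

\title{\bfseries Best-of-Both-Worlds Maximin Share Fairness\\ via Envy-Freeable Allocations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study lotteries over allocations of indivisible goods that are fair both in expectation and in every outcome. For additive valuations, Babaioff, Ezra, and Feige constructed an ex-ante proportional lottery that always gives each agent half of her maximin share (MMS). They asked whether the factor $1/2$ can be substantially improved. We show that it can: for any number of agents, an ex-ante proportional and ex-post $2/3$-MMS lottery exists and can be computed in polynomial time. We also show that, for every $n\ge 3$, the factor cannot exceed $39/40$. Thus, unlike the best MMS ratio of deterministic allocations, it does not tend to one as the number of agents grows.

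The same method yields exact ex-ante envy-freeness. Under additive valuations, this guarantee is compatible with ex-post $4/7$-MMS, and with exact MMS if two copies of each good are available. Under arbitrary monotone valuations, it is compatible with ex-post envy-freeness up to any good (EFX), while leaving unallocated an unenvied set of at most $n-1$ goods.
\end{abstract}

\section{Introduction}

The maximin share (MMS) of an agent is the value she can secure by splitting the goods into $n$ bundles and keeping the worst one \cite{Bud11}. Even under additive valuations, it may be impossible to give all agents their shares at once \cite{KPW18,FST21}. Much work has therefore gone into $\alpha$-MMS allocations, which give everyone an $\alpha$ fraction of her share. Such allocations exist for $\alpha=7/9$ \cite{HZ25}, and the optimal ratio tends to one as $n$ grows \cite{LLTWZ26}.

An MMS guarantee alone can leave an agent far below her proportional share. For instance, with fewer goods than agents, all maximin shares are zero. The \emph{best-of-both-worlds} approach \cite{AFSV24} remedies this with a lottery that is exactly fair in expectation (ex ante) and approximately fair in every outcome (ex post). Babaioff, Ezra, and Feige \cite{BEF22} proved that, under additive valuations, ex-ante proportionality is compatible with ex-post $1/2$-MMS. They asked whether the ex-post guarantee can be substantially improved. Ezra and Garbuz \cite{EG26} recently recalled this question and treated its ordinal variant, in which the share is computed with $n+o(n)$ bundles. That variant gives no multiplicative guarantee, since the relaxed share can be zero when the MMS is positive. To our knowledge, $1/2$ has remained the best factor for general $n$.

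One motivation for our work is an idea of Barman, Rammohan, and Sethia \cite{BRS25}: let each agent draw a uniformly random bundle from her own MMS partition. They use this draw to bound the number of copies of goods needed for exact MMS fairness. Viewed as a lottery, the draw has ideal guarantees. Every agent always receives her full share. Also, every bundle contains every good with probability $1/n$, so under additive valuations the draw is ex-ante proportional and envy-free. Its defect is that the supply constraints hold only in expectation. We ask how much of these guarantees survives when the supply must be respected in every outcome.

\paragraph{Our Results.}
Table~\ref{tab:results} summarizes our guarantees. They rest on two steps. First, we show that an ex-ante envy-free lottery exists whenever, for every rescaling of the valuations, some ex-post fair allocation cannot be improved in total value by permuting its bundles. Second, we construct such allocations. In this second step an averaging argument serves as a certificate. If an agent were left unserved, the constructed bundles would yield weights on the goods under which her MMS bundles have too small an average weight.

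\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Valuations} & \textbf{Ex ante} & \textbf{Ex post} & \textbf{Theorem}\\ \hline
Additive & Proportional & $2/3$-MMS & \ref{thm:additive}\\ \hline
Monotone & Envy-free & EFX with bounded charity & \ref{thm:monotone}\\ \hline
Additive & Envy-free & $4/7$-MMS & \ref{thm:ef}\\ \hline
Additive, two copies of each good & Envy-free & Exact MMS & \ref{thm:copies}\\ \hline
\end{tabular}
\caption{Simultaneously achievable guarantees. By Theorem~\ref{thm:lower}, the factors in the first and third rows cannot exceed $39/40$ for any $n\ge3$.}
\label{tab:results}
\end{table}

\begin{itemize}
\item For additive valuations, we compute in polynomial time an ex-ante proportional and ex-post $2/3$-MMS lottery. This answers the question of \cite{BEF22}. If the agents rank the goods identically, the lottery is also ex-ante envy-free.

\item For monotone valuations, we prove that the deterministic guarantee of Chaudhury et al.\ \cite{CKMS21}, EFX with bounded charity, can be attained together with exact ex-ante envy-freeness. Kavitha et al.\ \cite{KPVVY25} obtained ex-ante $1/2$-envy-freeness with no bound on the number of unallocated goods. With bounded charity, they obtained ex-ante $1/2$-proportionality for subadditive valuations.

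\item For additive valuations, we obtain ex-ante envy-freeness with ex-post $4/7$-MMS. Hence the factor $1/2$ can be beaten even under this stronger ex-ante requirement. Two copies of each good suffice to raise the factor to one.

\item For every $n\ge3$, we give an additive instance with no ex-ante proportional lottery that is ex-post $\alpha$-MMS for a given $\alpha>39/40$. In view of \cite{LLTWZ26}, ex-ante proportionality therefore costs a constant factor when there are many agents.
\end{itemize}

We do not determine the optimal factor, and we claim polynomial running time only for the first result.

\paragraph{Additional Related Work.}
Aziz et al.\ \cite{AFSV24} combine ex-ante envy-freeness with ex-post envy-freeness up to one good under additive valuations. This ex-post property does not imply a constant fraction of the MMS \cite{ABM18}. Akrami et al.\ \cite{AGST24} study lotteries whose ex-ante guarantee is a fraction of the MMS, rather than the proportional share. For three agents, Babaioff and Frosh \cite{BF26} obtain ex-ante proportionality with ex-post $9/10$-MMS. Lotteries for subadditive valuations are studied in \cite{FMNP24,Fei26}, and truthful lotteries with a constant MMS guarantee in \cite{MTW26}.

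Several of our tools come from earlier work. Envy-freeable allocations were characterized by Halpern and Shah \cite{HS19}, and Cole and Tao \cite{CT21} obtain envy-free lotteries by adjusting welfare weights. Our use of a stationary distribution follows the proof of Hart and Schmeidler \cite{HS89} that correlated equilibria exist. The order in which we fill bags is modeled on deterministic $2/3$-MMS algorithms \cite{BK20,GMT19}. The proof for monotone valuations adds prices to the exchange argument of \cite{CKMS21}. The constant $4/7$ is the one linking EFX to MMS in \cite{ABM18}. Our lower bound is built from two matrices of Feige, Sapir, and Tauber \cite{FST21}.

\section{Notation and Preliminaries}

\paragraph{Fair Division Instances.}
An instance $\langle[n],[m],\{v_i\}_{i=1}^n\rangle$ has $n\ge2$ agents and $m$ goods. Each valuation $v_i:2^{[m]}\to\mathbb{R}_{\ge0}$ is monotone and satisfies $v_i(\emptyset)=0$. It is \emph{additive} if $v_i(S)=\sum_{g\in S}v_i(g)$ for all $S$. An additive instance is \emph{ordered} if the goods can be indexed $g_1,\dots,g_m$ so that $v_i(g_1)\ge\dots\ge v_i(g_m)$ for all agents $i$.

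\paragraph{Allocations and Lotteries.}
A \emph{multi-allocation} is a tuple $\calA=(A_1,\dots,A_n)$ of subsets of $[m]$. Its \emph{pool} $P$ consists of the goods that lie in no bundle. It is a \emph{partial allocation} if the bundles are disjoint, and an \emph{allocation} if, in addition, $P=\emptyset$.

A \emph{lottery} is a probability distribution over such tuples. It is \emph{ex-ante envy-free} if $\E[v_i(A_i)]\ge\E[v_i(A_k)]$ for all $i,k$. It is \emph{ex-ante proportional} if $\E[v_i(A_i)]\ge v_i([m])/n$ for all $i$. A property holds \emph{ex post} if every outcome in the support has it.

To \emph{complete} a lottery, we hand the pool of each outcome to a uniformly random agent. Under additive valuations, this raises $\E[v_i(A_k)]$ by the same amount for every $k$. Hence the completion of an ex-ante envy-free lottery is ex-ante envy-free. It is also ex-ante proportional, because $n\,\E[v_i(A_i)]\ge\sum_k\E[v_i(A_k)]\ge v_i([m])$.

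\begin{definition}[Maximin share]
The maximin share of agent $i$ is $\mu_i=\max\min_{k\in[n]}v_i(X_k)$, where the maximum ranges over partitions $(X_1,\dots,X_n)$ of $[m]$. We fix a maximizing partition $\calM^i$. A tuple $\calA$ is \emph{$\alpha$-MMS} if $v_i(A_i)\ge\alpha\mu_i$ for all $i$.
\end{definition}

\paragraph{Averaging.}
We use the following averaging fact, which can be phrased in terms of the draw of \cite{BRS25}. Weights $\varphi$ on goods are always extended additively to sets.

\begin{lemma}\label{lem:sample}
If every bundle of $\calM^i$ has weight at least $c$ under $\varphi$, then $\varphi([m])\ge cn$.
\end{lemma}
\begin{proof}
A uniformly random bundle $R_i$ of $\calM^i$ contains each good with probability $1/n$. Therefore $c\le\E[\varphi(R_i)]=\varphi([m])/n$.
\end{proof}

\paragraph{Envy-Freeable Allocations.}
For $\lambda\in\mathbb{R}^n_{>0}$, we call $\calA$ \emph{$\lambda$-envy-freeable} if
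\[
\sum_{i}\lambda_iv_i(A_i)\ \ge\ \sum_i\lambda_iv_i(A_{\sigma(i)})\qquad\text{for every permutation $\sigma$ of $[n]$.}
\]
The next lemma reduces all of our positive results to deterministic statements. For $i\ne k$, write $D_\calA(i,k)=v_i(A_i)-v_i(A_k)$.

\begin{lemma}\label{lem:lottery}
Let $\calC$ be a set of multi-allocations that contains a $\lambda$-envy-freeable member for every $\lambda\in\mathbb{R}^n_{>0}$. Then some ex-ante envy-free lottery is supported on $\calC$.
\end{lemma}
\begin{proof}
Fix positive numbers $y_{ik}$ for $i\ne k$. The continuous-time Markov chain on $[n]$ with transition rates $y_{ik}$ is irreducible. It therefore has a positive stationary distribution $\pi$, which satisfies
\[
\sum_{k\ne i}\pi_iy_{ik}=\sum_{k\ne i}\pi_ky_{ki}\qquad\text{for all } i.
\]
Thus $f_{ik}=\pi_iy_{ik}$ is a circulation, and so is a nonnegative combination of directed cycles.

Set $\lambda_i=1/\pi_i$ and choose a $\lambda$-envy-freeable $\calA\in\calC$. Taking $\sigma$ to be a single cycle shows that the sum of $\lambda_iD_\calA(i,k)$ over the arcs $(i,k)$ of any directed cycle is nonnegative. Consequently,
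\begin{equation}\label{eq:dual}
\sum_{i\ne k}y_{ik}D_\calA(i,k)=\sum_{i\ne k}f_{ik}\,\lambda_iD_\calA(i,k)\ge0.
\end{equation}
Since $\calC$ is finite, a limiting argument shows that for every $y\ge0$ some $\calA\in\calC$ has $\sum y_{ik}D_\calA(i,k)\ge0$. The minimax theorem now gives a distribution on $\calC$ with $\E[D_\calA(i,k)]\ge0$ for all $i\ne k$.
\end{proof}

\paragraph{Thresholds.}
Suppose we are given $\lambda$ and thresholds $\theta_i\ge0$. Choose $r_i<\theta_i$ so that no set of goods has $v_i$-value in the open interval $(r_i,\theta_i)$. For integer valuations, $r_i=\lceil\theta_i\rceil-1$ will do. Define the monotone functions
\begin{equation}\label{eq:w}
w_i(S)=\lambda_i\max\{v_i(S)-r_i,\,0\}.
\end{equation}
Note that $w_i(S)>0$ if and only if $v_i(S)\ge\theta_i$.

\begin{lemma}\label{lem:threshold}
Suppose that $w_i(A_i)>0$ for all $i$, and that $\sum_iw_i(A_i)\ge\sum_iw_i(A_{\sigma(i)})$ for all permutations $\sigma$. Then $\calA$ is $\lambda$-envy-freeable and $v_i(A_i)\ge\theta_i$ for all $i$.
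\end{lemma}
\begin{proof}
We have $\lambda_i(v_i(S)-r_i)\le w_i(S)$ for all $S$, with equality for $S=A_i$. Sum over the agents and cancel $\sum_i\lambda_ir_i$.
\end{proof}

\section{Fair Lotteries over Goods}

\subsection{Additive Valuations}

This subsection proves our main result. For the running time, we assume that the values are integers written in binary.

\begin{theorem}\label{thm:additive}
Every instance with additive valuations admits a lottery over allocations that is ex-ante proportional and ex-post $2/3$-MMS. Such a lottery can be computed in polynomial time. For ordered instances, it can also be chosen ex-ante envy-free.
\end{theorem}

Until the proof of the theorem, we consider an ordered instance. By adding worthless goods, we may assume $m\ge n$.

\paragraph{Admissible Targets.}
For $p\in[\frac12,\frac23)$ and $z\ge0$, let $\ell_p(z)$ be the length of the interval $[0,z]\cap[1-p,p]$, and set
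\[
\varphi_p(z)=\begin{cases}
1&\text{if } z\ge\frac23,\\[2pt]
\dfrac{z-\ell_p(z)}{2-2p}&\text{if } z<\frac23.
\end{cases}
\]
We will use two properties of these functions.
\begin{itemize}
\item $\varphi_p(z)\le\frac12$ for $z\le p$, and $\varphi_p(z)\ge\frac12$ for $z\ge1-p$.
\item $0\le\ell_p(z)\le2p-1$, with $\ell_p(z)=0$ for $z\le1-p$ and $\ell_p(z)=2p-1$ for $z\ge p$.
\end{itemize}
A number $x>0$ is an \emph{admissible target} for agent $i$ if
\[
\sum_{g\in[m]}\varphi_p\big(v_i(g)/x\big)\ge n
\]
holds for $p=\frac12$ and for every $p\in(\frac12,\frac23)$ of the form $v_i(g)/x$. We also regard $x=0$ as admissible.

\begin{lemma}\label{lem:admissible}
Every $x\in[0,\mu_i]$ is admissible for agent $i$. For integer valuations, an admissible integer $x_i\ge\mu_i$ can be found in polynomial time.
\end{lemma}
\begin{proof}
Let $0<x\le\mu_i$, and rescale $v_i$ so that $x=1$. Fix $p$, and give each good $g$ the weight $\varphi_p(v_i(g))$. Consider a bundle $Q$ of $\calM^i$, so that $v_i(Q)\ge1$.

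If $Q$ contains a good of value at least $\frac23$, or two goods of value at least $1-p$, its weight is at least one. Otherwise, at most one good in $Q$ has nonzero $\ell_p$. The weight of $Q$ is then at least
\[
\frac{v_i(Q)-(2p-1)}{2-2p}\ge1.
\]
Lemma~\ref{lem:sample} shows that $x$ is admissible.

Admissibility can be tested in polynomial time. The integer $0$ is admissible, while $2v_i([m])+1$ fails the test for $p=\frac12$. Binary search therefore finds an admissible integer $x_i$ such that $x_i+1$ is not admissible. By the first part, $x_i+1>\mu_i$. Since $\mu_i$ is an integer, $x_i\ge\mu_i$.
\end{proof}

\paragraph{Filling Idle Bags.}
Fix $\lambda\in\mathbb{R}^n_{>0}$ and admissible targets $x_i\ge\mu_i$. Define $w_i$ by \eqref{eq:w} with $\theta_i=\frac23x_i$.

Let $N$ be a set of agents and $\calB$ a family of sets of goods, called \emph{bags}. Write $W(N,\calB)$ for the maximum weight of a matching between $N$ and $\calB$, where the pair $(i,B)$ has weight $w_i(B)$. A bag $B\in\calB$ is \emph{idle} if $W([n],\calB-B)=W([n],\calB)$, that is, if some maximum-weight matching does not use it. Algorithm~\ref{alg:fill} adds goods only to idle bags.

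\begin{algorithm}[h]
\caption{Bag Filling with Maximum-Weight Matchings}\label{alg:fill}
Set $B_k=\{g_k\}$ for every $k\in[n]$, and set $t=n+1$\;
\While{$t\le m$ and some bag is idle}{
Among the idle bags with the fewest goods, select the bag $B_k$ of largest index\;
Add $g_t$ to $B_k$, and increase $t$ by one\;
}
\Return a maximum-weight matching between the agents and $B_1,\dots,B_n$\;
\end{algorithm}

The matching can change from one iteration to the next, and a bag that was in use can become idle. The following lemma shows that, if the algorithm fails, a single agent has nevertheless rejected every selected bag.

\begin{lemma}\label{lem:reject}
Suppose that some bag is idle when Algorithm~\ref{alg:fill} ends. Then there is an agent $j$ such that
\begin{itemize}
\item[(a)] whenever a good is added to a bag $B$, we have $v_j(B)<\theta_j$ just before the addition;
\item[(b)] some final bag $B$ satisfies $v_j(B)<\theta_j$.
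\end{itemize}
\end{lemma}
\begin{proof}
Define $u_i(\calB)=W([n],\calB)-W([n]-i,\calB)\ge0$.

We first show that adding a bag $S$ cannot decrease $u_i$. This is a complementarity property due to Shapley \cite{Sha62}, and we include the proof. Take maximum-weight matchings $F$ for $([n],\calB)$ and $F'$ for $([n]-i,\calB+S)$. If $F$ leaves $i$ unmatched, then $u_i(\calB)=0$ and we are done. Otherwise, the component of $i$ in the union of $F$ and $F'$ is an alternating path that starts with an edge of $F$. Every bag on this path is entered by an edge of $F$, so the path avoids $S$. Exchanging the edges along the path turns $F$ into a matching for $([n]-i,\calB)$ and $F'$ into a matching for $([n],\calB+S)$. The total weight is unchanged. Hence
\[
W([n]-i,\calB)+W([n],\calB+S)\ge W([n],\calB)+W([n]-i,\calB+S),
\]
which says that $u_i(\calB+S)\ge u_i(\calB)$.

Next, suppose we delete an idle bag $B$ from $\calB$. The first term of $u_i$ is unchanged and the second cannot increase, so again $u_i$ does not decrease. Moreover,
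\[
W([n],\calB-B)=W([n],\calB)\ge w_i(B)+W([n]-i,\calB-B),
\]
and therefore
\begin{equation}\label{eq:idle}
w_i(B)\le u_i(\calB-B).
\end{equation}

Each iteration of the algorithm deletes an idle bag and then adds a bag. After the last iteration, delete one more idle bag. Only $n-1$ bags remain, so a maximum-weight matching leaves some agent $j$ unmatched, and $u_j=0$ at this point. As $u_j$ never decreased, it was zero throughout. By \eqref{eq:idle}, every deleted bag $B$ has $w_j(B)=0$, that is, $v_j(B)<\theta_j$. This gives both (a) and (b).
\end{proof}

\begin{lemma}\label{lem:success}
Algorithm~\ref{alg:fill} runs in polynomial time and returns a $\lambda$-envy-freeable partial allocation with $v_i(A_i)\ge\frac23x_i$ for every agent $i$.
\end{lemma}
\begin{proof}
The algorithm solves $O(mn)$ weighted matching problems. If no bag is idle at the end, the returned matching covers every bag by an edge of positive weight. It is then a perfect matching, and Lemma~\ref{lem:threshold} applies.

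Assume instead that some final bag is idle. Then all the goods have been placed in bags. Let $j$ be the agent from Lemma~\ref{lem:reject}. By (b), $x_j>0$. Rescale $v_j$ so that $x_j=1$ and $\theta_j=\frac23$. Let $h$ be the number of goods with $v_j(g)\ge\frac13$, and let $s=\max\{h-n,0\}$.

We claim that, for $r=1,\dots,s$, the good $g_{n+r}$ is added to $B_{n+1-r}$. Suppose this holds for all smaller $r$. Just before $g_{n+r}$ is placed, the last $r-1$ bags are pairs of value at least $\frac23$, and the other bags are singletons. By (a), the selected bag is a singleton $\{g_k\}$, so $k\le n+1-r$. Take a maximum-weight matching that does not use this bag. If some agent is matched to $\{g_{n+1-r}\}$, move her to $\{g_k\}$. The instance is ordered, so the weight does not decrease. Hence $B_{n+1-r}$ is idle, and the selection rule picks it. This proves the claim.

By (a), these $s$ pairs never grow again. The bag in (b) is not one of them, so its index is at most $n-s$. It follows that $s<n$ and $v_j(g_{n-s})<\frac23$. Set
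\[
p=\max\{\tfrac12,\ v_j(g_{n-s})\},
\]
and give each good $g$ the weight $\varphi_p(v_j(g))$. We bound the weight of each final bag $B_k$.

\smallskip\noindent\emph{Case 1: $k>n-s$.} The bag consists of two goods, each of value at most $v_j(g_{n-s})\le p$. Its weight is at most one.

\smallskip\noindent\emph{Case 2: $k\le n-s$ and $v_j(g_k)\ge\frac23$.} By (a), the bag is still a singleton. Its weight is one.

\smallskip\noindent\emph{Case 3: $k\le n-s$ and $v_j(g_k)<\frac23$.} Every good added to this bag has index greater than $n+s\ge h$, and hence value less than $\frac13$. Together with (a), this gives $v_j(B_k)<1$. Also, $\ell_p(v_j(g_k))=2p-1$. Indeed, this is trivial for $p=\frac12$, and otherwise $v_j(g_k)\ge v_j(g_{n-s})=p$. The weight of $B_k$ is therefore at most
\[
\frac{v_j(B_k)-(2p-1)}{2-2p}<1.
\]

The bag $B_{n-s}$ falls under Case 3, so the total weight of the goods is less than $n$. This contradicts the admissibility of $x_j$.
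\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
First consider an ordered instance. Choose admissible targets $x_i\ge\mu_i$ using Lemma~\ref{lem:admissible}. Let $\calC$ be the set of partial allocations with $v_i(A_i)\ge\frac23x_i$ for all $i$. By Lemmas~\ref{lem:success} and~\ref{lem:lottery}, $\calC$ supports an ex-ante envy-free lottery. Its completion has all the required properties.

To compute the lottery, consider the system
\[
y\ge0,\qquad\sum_{i\ne k}y_{ik}D_\calA(i,k)\le-1\quad\text{for all }\calA\in\calC.
\]
Its coefficients are integers of absolute value at most $V=1+\max_iv_i([m])$. Given a rational $y\ge0$, add $1/(2n^2V)$ to each coordinate. Compute $\lambda$ for the perturbed vector as in Lemma~\ref{lem:lottery}, by solving a linear system, and run Algorithm~\ref{alg:fill}. By \eqref{eq:dual}, the output $\calA$ satisfies $\sum y_{ik}D_\calA(i,k)\ge-\frac12$ for the original $y$.

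We can thus find a violated constraint for every $y$ in polynomial time. With this oracle, the ellipsoid method \cite{GLS88} produces in polynomial time a subfamily $\calC'\subseteq\calC$ whose constraints, together with $y\ge0$, are already infeasible. By Farkas' lemma, some distribution on $\calC'$ has $\E[D_\calA(i,k)]\ge0$ for all $i\ne k$. We find it by linear programming and complete it.

For a general additive instance, we use the reduction of Bouveret and Lema\^itre \cite{BL16}. Form an ordered instance in which $v_i'(g_t)$ is the $t$th largest value that $v_i$ assigns to a good. Maximin shares and total values are unchanged. Given an allocation $\calA'$ of this instance, go through $t=1,\dots,m$ and let the owner of $g_t$ pick her favorite remaining original good. Only $t-1$ goods have been taken, so she obtains value at least $v'_i(g_t)$. The resulting allocation therefore has $v_i(A_i)\ge v_i'(A_i')$ for all $i$. Applying this map to each outcome preserves both ex-ante proportionality and ex-post $2/3$-MMS.
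\end{proof}

\subsection{Monotone Valuations}

The reduction to ordered instances does not preserve envy-freeness. We now give a construction that needs neither a common order nor additivity.

Following \cite{CKMS21}, a partial allocation with pool $P$ is \emph{EFX with bounded charity} if
\begin{itemize}
\item[(i)] $v_i(S)\le v_i(A_i)$ for every agent $i$ and every proper subset $S$ of a bundle;
\item[(ii)] $v_i(P)\le v_i(A_i)$ for every agent $i$;
\item[(iii)] $|P|\le n-1$.
\end{itemize}

\begin{theorem}\label{thm:monotone}
Every instance with monotone valuations admits a lottery over partial allocations that is ex-ante envy-free and ex-post EFX with bounded charity.
\end{theorem}

We prove a slightly stronger deterministic statement, which is also used in the next subsection.

\begin{lemma}\label{lem:priced}
Let $w_1,\dots,w_n$ be nonnegative monotone set functions. There is a partial allocation $\calA$ that satisfies (i)--(iii) with $w_i$ in place of $v_i$, and also the following:
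\begin{itemize}
\item[(iv)] $\sum_iw_i(A_i)\ge\sum_iw_i(A_{\sigma(i)})$ for every permutation $\sigma$;
\item[(v)] if $w_j(A_j)=0$, then $w_j(A_j\cup P)=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Consider a partial allocation $\calA$ with prices $q_1,\dots,q_n\ge0$ on its bundles, and write $u_i=w_i(A_i)-q_i$. Call $(\calA,q)$ a \emph{state} if, for all agents $i$ and $k$, we have $u_i\ge0$ and
\begin{align}
w_i(A_k)-q_k&\le u_i,\label{eq:p1}\\
w_i(S)&\le u_i\qquad\text{for every }S\subsetneq A_k.\label{eq:p2}
\end{align}
Empty bundles with zero prices form a state. For each $\calA$, the valid prices form a compact set. So there are states that maximize $\sum_iu_i$ and, subject to this, $\sum_iq_i$. Call these states \emph{extremal}.

Every state satisfies (i), by \eqref{eq:p2} and $u_i\le w_i(A_i)$. It satisfies (iv) by summing \eqref{eq:p1} over a permutation. Steps 1--3 below apply to every extremal state.

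\smallskip\noindent\emph{Step 1: a forest.}
Call agent $k$ a \emph{root} if $q_k=0$. Draw an arc from $i$ to $k\neq i$ if \eqref{eq:p1} is tight. We claim that every agent is reachable from a root.

Otherwise, let $U$ be the set of unreachable agents. Their prices are positive, and \eqref{eq:p1} is strict whenever $i\notin U$ and $k\in U$. Lowering all the prices in $U$ by the same small amount therefore gives a state with larger $\sum_iu_i$, a contradiction. We may thus fix a spanning forest of arcs, with one tree directed away from each root.

\smallskip\noindent\emph{Step 2: a forbidden exchange.}
Call a set $Z$ \emph{wanted} if $e(Z)=\max_i\,(w_i(Z)-u_i)$ is positive. Let $b(Z)$ be an agent attaining this maximum. We claim that there cannot be a nonempty set $C$ of roots and pairwise disjoint, inclusion-minimal wanted sets
\[
Z_k\subseteq P\cup\bigcup_{k'\in C}A_{k'}\qquad(k\in C)
\]
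such that each $b(Z_k)$ lies in the tree of $k$.

Suppose there were. For each $k\in C$, take the tree path $k=i_0,i_1,\dots,i_r=b(Z_k)$ and withdraw the bundle $A_k$. For $l<r$, give agent $i_l$ the bundle of $i_{l+1}$ at its old price. Give agent $i_r$ the set $Z_k$ at price $e(Z_k)$. These paths lie in distinct trees, so the result is a partial allocation.

No $u_i$ changes. The new bundles satisfy \eqref{eq:p1} by the definition of $e$, and \eqref{eq:p2} by minimality. Hence we obtain a state. The withdrawn bundles had price zero and the new ones have positive prices. This contradicts extremality.

\smallskip\noindent\emph{Step 3: the pool is not wanted.}
Suppose $P$ were wanted, and take a minimal wanted $Z\subseteq P$. Letting $C$ consist of the root of the tree containing $b(Z)$ contradicts Step 2. Thus $w_i(P)\le u_i\le w_i(A_i)$ for all $i$, which gives (ii).

For (v), suppose $w_j(A_j)=0$. Then $u_j=q_j=0$. Moving all of $A_j$ into the pool gives a state with the same $u$ and $q$, which is therefore extremal. Its pool $A_j\cup P$ is not wanted, so $w_j(A_j\cup P)\le u_j=0$.

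\smallskip\noindent\emph{Step 4: the pool is small.}
Take an extremal state with the smallest pool, and suppose that $|P|\ge n$. Choose distinct goods $a_k\in P$, one for each root $k$.

Each set $A_k\cup\{a_k\}$ must be wanted. If it were not, we could add $a_k$ to $A_k$ and keep the price zero. Conditions \eqref{eq:p1} and \eqref{eq:p2} would still hold. Also $u_k$ would not change, since $w_k(A_k)\le w_k(A_k\cup\{a_k\})\le u_k=w_k(A_k)$. This would be an extremal state with a smaller pool.

For each root $k$, choose a minimal wanted set $Y_k\subseteq A_k\cup\{a_k\}$. These sets are pairwise disjoint. Let $f(k)$ be the root of the tree containing $b(Y_k)$. The map $f$ has a cycle $C$, possibly of length one. Setting $Z_{f(k)}=Y_k$ for $k\in C$ contradicts Step 2. Hence (iii) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
Given $\lambda\in\mathbb{R}^n_{>0}$, apply Lemma~\ref{lem:priced} with $w_i=\lambda_iv_i$. Properties (i)--(iii) are unaffected by scaling, and (iv) says that the outcome is $\lambda$-envy-freeable. Lemma~\ref{lem:lottery} now gives the lottery.
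\end{proof}

\subsection{Envy-Free Lotteries under Additive Valuations}

Combining Lemma~\ref{lem:priced} with averaging gives share guarantees for ex-ante envy-free lotteries.

\begin{theorem}\label{thm:ef}
Every instance with additive valuations admits an ex-ante envy-free lottery over partial allocations, each of which is $4/7$-MMS and EFX with bounded charity. Consequently, it admits an ex-ante envy-free and ex-post $4/7$-MMS lottery over allocations.
\end{theorem}
\begin{proof}
Fix $\lambda$, define $w_i$ by \eqref{eq:w} with $\theta_i=\frac47\mu_i$, and take $\calA$ from Lemma~\ref{lem:priced}. We claim that $w_j(A_j)>0$ for every agent $j$.

Suppose that $w_j(A_j)=0$. Then $\mu_j>0$, and we rescale $v_j$ so that $\mu_j=7$ and $\theta_j=4$. By (v), $v_j(A_j\cup P)<4$. By (i), every proper subset of a bundle has $v_j$-value less than $4$. Define
\[
\varphi(g)=\begin{cases}6&\text{if }v_j(g)\ge4,\\ \min\{v_j(g),3\}&\text{otherwise.}\end{cases}
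\]
Then $\varphi(A_j\cup P)<4$. Consider a bundle $A_k$ with $k\ne j$.
\begin{itemize}
\item If $|A_k|\le1$, its weight is at most $6$.
\item If $|A_k|=2$, both goods have value less than $4$, so its weight is at most $6$.
\item If $|A_k|\ge3$, all its goods have value less than $4$. Removing the least valuable one leaves at least two thirds of the value. Hence $\varphi(A_k)\le v_j(A_k)<6$.
\end{itemize}
It follows that $\varphi([m])<6n$.

Now take a bundle $Q$ of $\calM^j$. If $Q$ contains a good of value at least $4$, or two goods of value at least $3$, then $\varphi(Q)\ge6$. Otherwise, $\varphi(Q)\ge v_j(Q)-1\ge6$. This contradicts Lemma~\ref{lem:sample} and proves the claim.

By Lemma~\ref{lem:threshold}, $\calA$ is $\lambda$-envy-freeable and $4/7$-MMS. Since $w_i(A_i)>0$, the inequality $w_i(S)\le w_i(A_i)$ implies $v_i(S)\le v_i(A_i)$. So $\calA$ is also EFX with bounded charity for the original valuations. Lemma~\ref{lem:lottery} gives the first statement, and completing the lottery gives the second.
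\end{proof}

Barman, Rammohan, and Sethia \cite{BRS25} show that two copies of each good suffice for exact MMS fairness under additive valuations. With the same supply, one can also retain the ex-ante guarantees of their random draw.

\begin{theorem}\label{thm:copies}
Every instance with additive valuations admits an ex-ante envy-free and ex-ante proportional lottery over multi-allocations in which, ex post, every agent $i$ receives value at least $\mu_i$ and every good lies in at most two bundles.
\end{theorem}
\begin{proof}
Make two copies of each good. Let agent $i$ value a set of copies by applying $v_i$ to the set of underlying goods. Fix $\lambda$, define $w_i$ by \eqref{eq:w} with $\theta_i=\mu_i$, and take $\calA$ from Lemma~\ref{lem:priced}.

Suppose that $w_j(A_j)=0$, and rescale so that $\mu_j=1$. Give each copy of $g$ the weight $\min\{v_j(g),1\}$. By Lemma~\ref{lem:sample}, the copies have total weight at least $2n$. On the other hand, any set of copies of value less than one has weight less than two. By (v), this applies to $A_j\cup P$.

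Consider a nonempty $A_k$ with $k\ne j$. If it contains both copies of some good, it has the same value as one of its proper subsets. By (i), this value is less than one. Otherwise, the weight of $A_k$ is at most one plus the value of a proper subset. In both cases the weight is less than two. So the total weight is less than $2n$, a contradiction.

Hence $w_j(A_j)>0$ for all $j$. Replace each bundle by its set of underlying goods, apply Lemmas~\ref{lem:threshold} and~\ref{lem:lottery}, and complete the lottery.
\end{proof}

\subsection{Lower Bound}

Without copies, the ex-post factor stays bounded away from one, however many agents there are.

\begin{theorem}\label{thm:lower}
For every $n\ge3$ and $\alpha>39/40$, there is an additive instance with $n$ agents that admits no ex-ante proportional and ex-post $\alpha$-MMS lottery over partial allocations. Moreover, $n-1$ of the agents have the same valuation.
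\end{theorem}

We use two additive valuations on nine goods, taken from \cite{FST21}:
\[
R=\begin{pmatrix}1&16&23\\26&4&10\\12&19&9\end{pmatrix},\qquad
C=\begin{pmatrix}1&16&22\\26&4&9\\13&20&9\end{pmatrix}.
\]
Each row of $R$ and each column of $C$ sums to $40$. We name the goods by their $R$-values, so that
\[
C(S)-R(S)=|S\cap\{12,19\}|-|S\cap\{10,23\}|.
\]

\begin{lemma}\label{lem:gadget}
If $(X,Y,Z)$ partitions the nine goods and $R(X),R(Y),C(Z)\ge40$, then $Z=\{12,19,9\}$.
\end{lemma}
\begin{proof}
The sets of $R$-value exactly $40$ are the three rows and
\[
\{26,9,4,1\},\quad\{23,12,4,1\},\quad\{19,16,4,1\},\quad\{16,10,9,4,1\}.
\]
Each of the last four sets meets all the other six. Each of the seven sets meets both of the first two columns.

The total $R$-value is $120$, so $R(Z)\le40$. Also, $R(Z)\ge C(Z)-2\ge38$. This leaves three cases.

If $R(Z)=38$, then $Z$ contains $12$ and $19$, and its other goods sum to $7$. No such set exists.

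If $R(Z)=39$, then $Z$ is one of
\begin{gather*}
\{26,12,1\},\quad\{19,16,4\},\quad\{26,9,4\},\quad\{23,16\},\\
\{23,12,4\},\quad\{19,10,9,1\},\quad\{16,12,10,1\},\quad\{16,10,9,4\}.
\end{gather*}
Only the first two have $C$-value at least $40$, and they are the first two columns. Since $R(X)+R(Y)=81$, one of $X$ and $Y$ has $R$-value exactly $40$. That set meets $Z$, a contradiction.

If $R(Z)=40$, all three sets have $R$-value $40$, so they are the rows. The rows have $C$-values $39$, $39$, and $42$. Hence $Z$ is the third row.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose $0<\delta<40\alpha-39$, and add $n-3$ extra goods to the nine goods above. Agents $1,\dots,n-1$ share a valuation $v$. It agrees with $R$, except that good $9$ is worth $9+\delta$, and each extra good is worth $40+\delta$. Agent $n$ uses $C$ and values each extra good at $40$. All maximin shares are at least $40$, and
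\[
v([m])=40n+(n-2)\delta.
\]

Consider any $\alpha$-MMS partial allocation. Every agent receives value greater than $39+\delta$. We claim that $v(A_n)\ge40+\delta$. This is clear if $A_n$ contains an extra good. Otherwise, $C(A_n)\ge40$. At least two of the other agents also receive no extra good, and their bundles have $R$-value at least $40$. Add the rest of the nine goods to one of these two bundles and apply Lemma~\ref{lem:gadget}. We obtain $A_n=\{12,19,9\}$, so $v(A_n)=40+\delta$.

Since $40+\delta>v([m])/n$, every $\alpha$-MMS partial allocation satisfies
\[
\sum_{i=1}^{n-1}v(A_i)\le v([m])-v(A_n)<\frac{n-1}{n}\,v([m]).
\]
In any lottery over such partial allocations, one of the first $n-1$ agents therefore receives less than her proportional share in expectation.
\end{proof}

\section{Conclusion and Future Work}

We have shown that ex-ante proportionality is compatible with two thirds of the maximin share in every outcome, and that the best possible factor is at most $39/40$ for every $n\ge3$. Determining this factor remains open. It would also be interesting to reach $2/3$ with ex-ante envy-freeness when the agents rank the goods differently. By Lemma~\ref{lem:lottery}, it suffices to prove that every additive instance has an envy-freeable $2/3$-MMS partial allocation. Other natural directions are a polynomial-time version of Theorem~\ref{thm:ef} and analogues of our results for chores and for unequal entitlements.

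\end{document}
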